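\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ip}{\,\lrcorner\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Weyl-parallel forms in arbitrary signature}
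\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Belgun--Moroianu theorem on parallel forms of non-closed Weyl
structures to all signatures and all weights. Apart from a four-dimensional
exception, such a form either comes from the volume forms of a real or complex
conformal product, or is nilpotent and determines a parallel null distribution.
We find exactly which nilpotent weightless forms occur when the index, the degree
or the codegree is at most two, and we show that the answer changes for large
index.

\bigskip
\noindent 2020 {\it Mathematics Subject Classification}: 53C18, 53C29, 53C50.

\medskip
\noindent{\it Keywords:} Weyl structures, parallel forms, conformal products,
Walker metrics, null cone.
\end{abstract}

\maketitle

\section{Introduction}

A {\em Weyl structure} is a torsion-free connection $D$ preserving a conformal
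class $c$. It is {\em closed} if it is locally the Levi-Civita connection of a
metric in $c$. Questions about parallel tensors of closed structures belong to
metric geometry, so we only consider non-closed ones.

For positive definite $c$, Belgun and Moroianu \cite[Theorem 5.8]{BM} proved that
a $D$-parallel weightless form is either a combination of the volume forms of the
factors of a {\em conformal product}, or a multiple of the fundamental form of a
Hermitian surface. Grabbe \cite{Gr} then computed the holonomy groups. In
Lorentzian signature the holonomy algebras were classified by Dikarev \cite{Di},
and the parallel forms can be read off from his list. Parallel spinors were
treated in these two signatures in \cite{Mo} and \cite{DG}. In higher index,
irreducible holonomies are covered by Merkulov and Schwachh\"ofer \cite{MS}, and
parallel complex or para-complex structures by Gilkey and Nik\v{c}evi\'c
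\cite{GN}. For global results in the definite case, see \cite{MP,Ji}.

We study here parallel forms in every signature. A holonomy representation
need no longer be completely reducible, and no list of holonomies is
available. Already for metrics of index two, the holonomy algebra may involve an
arbitrary subalgebra of a compact orthogonal algebra \cite{Ga}. We therefore work
with the stabilizer of the form. Call a form {\em nilpotent} if all invariant
polynomials without constant term vanish on it. Forms of non-zero length are not
nilpotent, and in definite signature only the zero form is.

Our main result, Theorem \ref{main}, makes no assumption on the signature, the
degree or the weight. It classifies the parallel forms which are not nilpotent.
Besides the indefinite versions of the examples of \cite{BM}, one new family
appears, the {\em complex conformal products} of split signature. A nilpotent
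parallel form determines a parallel null distribution $N$. Except for one negative
value of the weight, $D$ is then given locally by a Walker metric and a Lee form
tangent to $N$. The proof combines the curvature identity of \cite{BM} with
theorems of Luna and Kempf. It does not use \cite{MS}, so it is also a new proof
in the definite case. It yields as well the holonomy of non-closed Weyl structures
without parallel null distributions in dimension $n\ne4$ (Corollary \ref{holo}).

In Section 5 we ask which nilpotent weightless forms actually occur. We construct
two families, and prove that there are no others in signatures $(1,n-1)$ and
$(2,n-2)$, nor, in any signature, in degrees $1$, $2$, $n-2$ and $n-1$ (Theorem
\ref{nil}). In all these cases the classification of weightless forms is thus
complete.

The two families do not suffice in general: we give a further example of degree
$3$ in signature $(9,9)$. For index at least $3$ and degree between $3$ and $n-3$
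we obtain no list of the nilpotent forms which occur. Such a list would have to
account for all recurrent forms of torsion-free affine connections (Section 5.3).
We leave two questions open:
\begin{enumerate}
\item What is the smallest index for which the two families do not suffice?
\item Which nilpotent forms occur with non-zero weight in index at least $2$?
\end{enumerate}

\section{Preliminaries}

Throughout, $M$ is connected and simply connected, of dimension $n\ge3$. The
conformal structure $c$ has signature $(\nu,n-\nu)$ with {\em index}
$\nu\le n/2$. A conformal frame identifies a tangent space with
$V=\R^{\nu,n-\nu}$. We identify $V$ with $V^*$, and $\Lambda^2V$ with
$\g:=\so(V)$ by $(X\wedge Y)Z=\la X,Z\ra Y-\la Y,Z\ra X$. Then
$\la A,X\wedge Y\ra=\la AX,Y\ra$ and $\la A,B\ra=-\frac12\tr(AB)$ for $A,B\in\g$.
The action on forms is
\[
(X\wedge Y)\cdot\omega=Y\wedge(X\ip\omega)-X\wedge(Y\ip\omega).
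\]

For $g\in c$, the {\em Lee form} $\theta$ of $D$ is defined by
$Dg=-2\theta\otimes g$, and
\begin{equation}\label{weyl}
D_X=\nabla^g_X+\theta(X)\Id+\theta\wedge X\qquad\text{on }TM.
\end{equation}
The {\em Faraday form} $F=d\theta$ vanishes if and only if $D$ is closed. A
$k$-form of {\em weight} $w$ is a section of $\Lambda^kT^*M\otimes L^{k+w}$, where
$L$ is the weight bundle; it is {\em weightless} if $w=0$. The choice of $g$ turns
it into an ordinary form $\omega$. It is parallel if and only if
$D\omega=-(k+w)\theta\otimes\omega$, that is,
\begin{equation}\label{par}
\nabla^g_X\omega+(\theta\wedge X)\cdot\omega+w\,\theta(X)\omega=0 .
\end{equation}

By a {\em curvature tensor} on $V$, or on $V_\C$, we mean a tensor
\[
R_{X,Y}=F(X,Y)\Id+\rho(X\wedge Y),\qquad F\in\Lambda^2V,\quad \rho:\g\to\g,
\]
which satisfies the first Bianchi identity. The curvature of $D$ is of this kind,
with $F$ the Faraday form, and a parallel form of weight $w$ satisfies
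\begin{equation}\label{ric}
\rho(X\wedge Y)\cdot\omega=-wF(X,Y)\,\omega .
\end{equation}
For a subalgebra $\h\subset\g$, let $\Phi(\h)$ be the $\h$-module of all $F$ coming
from curvature tensors with $\rho(\g)\subset\h$. Part (i) of the next lemma
rephrases the failure of pair symmetry used in \cite[Section 2]{BM}.

\begin{lem}\label{curv}
Let $R$ be a curvature tensor with $\rho(\g)\subset\h$, and let $\m:=\h^\perp$.
\begin{enumerate}
\item[(i)] $\rho(A)=[F,A]$ for $A\in\m$. Hence $[F,\m]\subset\h$ and
$F\perp[\m,\m]$.
\item[(ii)] If $\h$ annihilates a form $\omega$ of degree $k\ge1$, then
$F\wedge\omega=0$.
\item[(iii)] If $\h$ preserves a totally null subspace $N$, then $\rho(X\wedge Y)$
acts on $N$ as the scalar $F(X,Y)$ for all $X,Y\in N^\perp$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $[F,X\wedge Y]=FX\wedge Y+X\wedge FY$, and one checks directly that
$F(X,Y)\Id+\frac12[F,X\wedge Y]$ satisfies the Bianchi identity. So
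$\rho-\frac12\ad_F$ is a metric curvature tensor, hence symmetric. This gives
$\rho-\rho^*=\ad_F$, and $\rho^*$ vanishes on $\m$.

(ii) The endomorphism $R_{X,Y}$ multiplies $\omega\in\Lambda^kV^*$ by $-kF(X,Y)$.
The total skew-symmetrization of $R\cdot\omega$ vanishes by the Bianchi identity.

(iii) For every $Z$ we have $R_{X,Y}Z=-R_{Y,Z}X-R_{Z,X}Y\in N^\perp$. For $P\in N$
this gives $0=\la R_{X,Y}Z,P\ra=\la Z,F(X,Y)P-\rho(X\wedge Y)P\ra$.
\end{proof}

Let $G:=\SO(V_\C)$. A form $\omega\in\Lambda^kV$ is {\em nilpotent} if all
homogeneous $G$-invariant polynomials of positive degree vanish at $\omega$. For
$k=1$ this means that $\omega$ is null, and for $k=2$ that it is a nilpotent
endomorphism. We use two classical results of invariant theory.

\begin{thm}[Luna \cite{Lu}]\label{luna}
If $\omega$ is not nilpotent, there is a non-zero $\omega_0\in\Lambda^kV_\C$ whose
stabilizer in $G$ is reductive and contains the stabilizer of $\omega$.
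\end{thm}

Here $\omega_0$ is a suitable point of the closed orbit in
$\overline{G\cdot\omega}$. For $k=1$ one can take $\omega_0=\omega$, and for $k=2$
the semisimple part of $\omega$.

\begin{thm}[Kempf \cite{Ke}, Kirwan \cite{Ki}, Ness \cite{Ne}]\label{kempf}
Let $\omega\in\Lambda^kV$ be non-zero and nilpotent. There is a diagonalizable
$E\in\g$, with rational eigenvalues, with the following properties. Let $\fl$ be
the kernel of $\ad_E$, let $\n$ be the sum of its positive eigenspaces, and put
$\p:=\fl\oplus\n$.
\begin{enumerate}
\item[(i)] $\omega$ is the sum of a form $\omega'\ne0$ with
$E\cdot\omega'=\omega'$ and of eigenvectors of $E$ with eigenvalues greater than
$1$.
\item[(ii)] The stabilizer of the line $\R\omega$ in $\g$ is contained in $\p$.
\item[(iii)] On the $1$-eigenspace of $E$ there is a homogeneous polynomial of
positive degree, invariant under $\fl\cap E^\perp$, which does not vanish at
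$\omega'$.
\end{enumerate}
\end{thm}

The element $E$ generates an optimal destabilizing one-parameter subgroup, which
can be chosen real by \cite[Section 4]{Ke}. By (iii), no element of
$\fl\cap E^\perp$ acts on $\omega'$ by a non-zero scalar. If
$A\cdot\omega=\chi\omega$, we decompose $A$ along
$\p=\R E\oplus(\fl\cap E^\perp)\oplus\n$ and look at the $1$-eigenspace of $E$.
This gives
\begin{equation}\label{char}
\chi=\tr(AE)/\tr(E^2).
\end{equation}

\section{Conformal products}

\begin{defi}
A Weyl manifold is a {\em conformal product} if
$TM\otimes\C=V_1\oplus V_2$ is an orthogonal sum of non-zero parallel subbundles
which are either both real or conjugate to each other. The product is called
{\em real} or {\em complex} accordingly.
\end{defi}

In both cases the weightless volume forms $\omega_1,\omega_2$ of $V_1,V_2$ are
parallel. Real products are described in \cite[Sections 4 and 6]{BM}, by arguments
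valid in any signature. Locally $c=[g_1+e^{2f}g_2]$ on $M_1\times M_2$, and $D$ is
closed if and only if $f$ is a sum of functions on the factors. The complex case is
similar.

\begin{lem}\label{cplx}
Locally, complex conformal products are exactly the complex manifolds with
$V_1=T^{1,0}M$ and $c=[e^{if}h+e^{-if}\bar h]$, where $h$ is a holomorphic metric
and $f$ is a real function. The Faraday form is $-i\partial\bar\partial f$.
\end{lem}

\begin{proof}
Since $D$ is torsion-free, $V_1$ defines a complex structure. If $X,Z$ are
holomorphic vector fields, then $D_{\bar Z}X=D_X\bar Z$ lies in $V_1\cap V_2=0$.
Hence $\bar\partial(g(X,Y))=-2\theta^{0,1}g(X,Y)$ for holomorphic $X,Y$. The ratios
of the coefficients of $g|_{V_1}$ are therefore holomorphic, and after rescaling
$g$ we get $g|_{V_1}=e^{if}h$. Then $\theta=\frac i2(\partial f-\bar\partial f)$.

Conversely, for holomorphic $X,Y,Z$ set $D_{\bar Z}X=0$, define $D_XY\in V_1$ by
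the Koszul formula for $e^{2if}h$, and extend by conjugation. This connection is
torsion-free and satisfies $Dg=-2\theta\otimes g$ for the above $\theta$.
\end{proof}

The next result shows that conformal products account for all reductive
stabilizers.

\begin{prop}\label{red}
Assume $n\ne4$. Let $\h\ne\so(V_\C)$ be the Lie algebra of a reductive algebraic
subgroup of $G$. If $\Phi(\h)\ne0$, then $\h=\so(V_1)\oplus\so(V_2)$ for an
orthogonal splitting $V_\C=V_1\oplus V_2$, and $\Phi(\h)\subset V_1\wedge V_2$.
\end{prop}

\begin{proof}
After conjugation, $\h$ is the complexification of a subalgebra of the compact
algebra $\so(n)$. The equations defining $\Phi(\h)$ are linear, so we may assume
that $V$ is Euclidean and $\h$ is real. Then $\g=\h\oplus\m$, and $\g$ is simple.
By Lemma \ref{curv}, the $\h$-module
\[
\Psi:=\{B\in\g\mid [B,\m]\subset\h\}
\]
contains $\Phi(\h)$.

We first show that $\Psi\subset\m$. Let $A$ be the $\h$-component of $B\in\Psi$.
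The Killing form is a multiple of the scalar product, so
$\tr(\ad_B\ad_A)=\tr(\ad_A^2)$. Since $\ad_B\ad_A$ maps $\m$ to $\h$, the left-hand
side equals $\tr(\ad_A^2|_\h)$. Thus $\tr(\ad_A^2|_\m)=0$, and so $[A,\m]=0$. The
elements of $\h$ commuting with $\m$ form a proper ideal of $\g$, whence $A=0$.

Let $\m'$ be the orthogonal complement of $\Psi$ in $\m$. Then
$[\Psi,\m']\subset\h$ and $\la[\Psi,\m'],\h\ra=\la\Psi,[\m',\h]\ra=0$, so
$[\Psi,\m']=0$. It follows that $\Psi+[\Psi,\Psi]$ is stable under $\h$, $\Psi$ and
$\m'$. Being a non-zero ideal, it equals $\g$. Hence $\Psi=\m$, and $(\g,\h)$ is a
symmetric pair.

By Cartan's classification \cite[Chapter X]{He}, $\h$ is conjugate under
$\mathrm{O}(n)$ to $\so(n_1)\oplus\so(n_2)$, to $\mathfrak u(n/2)$, or, for $n=8$,
to one of the triality images $\mathfrak{spin}(7)$ and
$\mathfrak{sp}(2)\oplus\mathfrak{sp}(1)$. By Lemma \ref{curv}(ii), it suffices to
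find in each of the last three cases an invariant form whose wedge product is
injective on $2$-forms.

For $\mathfrak u(n/2)$ the K\"ahler form works, as $n\ge6$. The other two algebras
fix $\sigma_1^2+\sigma_2^2\mp\sigma_3^2$, where the $\sigma_i$ are the K\"ahler
forms of a hyperk\"ahler triple $J_i$ on $\R^8$. On $2$-forms,
\[
T_i:=*(\tfrac12\sigma_i^2\wedge\cdot\,)=4\,\mathrm{pr}_{\sigma_i}-J_i^*,
\]
where $\mathrm{pr}_{\sigma_i}$ is the orthogonal projection on $\R\sigma_i$. These
three operators commute and have eigenvalues $3,1,-1$. So the eigenvalues of
$T_1+T_2\mp T_3$ are odd integers, and this operator is invertible.
\end{proof}

\begin{rem}\label{real}
The spaces $V_1,V_2$ are the eigenspaces of every non-scalar symmetric endomorphism
commuting with $\so(V_1)\oplus\so(V_2)$. If this algebra is stable under
conjugation, they are therefore both real or conjugate to each other.
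\end{rem}

\begin{lem}\label{pure}
Let $V_\C=V_1\oplus V_2$ be an orthogonal splitting, $n_i=\dim V_i$, and
$0\ne F\in V_1\wedge V_2$. Assume that $[F,V_1\wedge V_2]$ annihilates a non-zero
$\alpha\in\Lambda^{k_1}V_1\otimes\Lambda^{k_2}V_2$, and that $(n_i,k_i)\ne(2,1)$
for $i=1,2$. Then $k_i\in\{0,n_i\}$ for $i=1,2$.
\end{lem}

\begin{proof}
The pairs $([F],[\alpha])$ with this property form a non-empty projective variety,
invariant under $\SO(V_1)\times\SO(V_2)$. By Borel's fixed point theorem, we may
assume that $F$ and $\alpha$ are highest weight vectors. Then $F=v_1\wedge v_2$,
where $v_i\in V_i$ is a highest weight vector, null unless $n_i=1$. Let
$X_i\in V_i$ be the vector of opposite weight with $\la v_i,X_i\ra=1$. We have
\[
[F,X_1\wedge X_2]=-X_1\wedge v_1-X_2\wedge v_2 .
\]
The element $X_i\wedge v_i$ acts on $\alpha$ by $0$ if $k_i\in\{0,n_i\}$.
Otherwise $n_i\ge3$, and it acts by $1$, the first coordinate of the highest
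weights of $\Lambda^{k_i}V_i$. The sum of the two eigenvalues is zero, so both
vanish.
\end{proof}

\section{Weyl-parallel forms}

We begin with the nilpotent case. Let $\omega\ne0$ be nilpotent, and let $E$ be
given by Theorem \ref{kempf}. Let $a_1,\dots,a_r$ be the positive eigenvalues of
$E$ on $V$, with multiplicities, and let $N$ be the sum of the corresponding
eigenspaces. The space $N$ is non-zero, totally null and $\p$-invariant. By Theorem
\ref{kempf}(i), $\omega$ lies in the ideal generated by $N$. We set
\[
w_0(\omega):=-\frac{a_1+\dots+a_r}{a_1^2+\dots+a_r^2}<0 .
\]

\begin{lem}\label{leaf}
If a curvature tensor satisfies \eqref{ric} with $w\ne w_0(\omega)$, then
$F(X,Y)=0$ for all $X,Y\in N^\perp$.
\end{lem}

\begin{proof}
By Theorem \ref{kempf}(ii), $\rho$ takes values in $\p$. By Lemma
\ref{curv}(iii), $A:=\rho(X\wedge Y)$ acts as $F(X,Y)$ on $N$, hence as $-F(X,Y)$
on $V/N^\perp$. Thus $\tr(AE)=2F(X,Y)\sum a_i$, while $\tr(E^2)=2\sum a_i^2$.
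Comparing \eqref{ric} with \eqref{char} gives $(w-w_0(\omega))F(X,Y)=0$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $D$ be a non-closed Weyl structure on a simply connected conformal manifold
$(M^n,c)$ of arbitrary signature, $n\ge3$. Let $\omega\ne0$ be a $D$-parallel
$k$-form of weight $w$, with $1\le k\le n-1$. Then one of the following holds.
\begin{enumerate}
\item $w=0$, $(M,c,D)$ is a real or complex conformal product, and $\omega$ is a
constant linear combination of those volume forms $\omega_1,\omega_2$ which have
degree $k$.
\item $w=0$, $n=4$, $k=2$, $c$ is not Lorentzian, and $\omega=\lambda J+\xi$. Here
$\lambda\in\R^*$, $J$ is a parallel, hence integrable, skew-symmetric endomorphism
with $J^2=\pm\Id$, and $\xi$ is a parallel nilpotent $2$-form, possibly zero, of
the opposite duality.
\item $\omega$ is nilpotent and lies in the ideal generated by a parallel totally
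null distribution $N\ne0$. If $w\ne w_0(\omega)$, in particular if $w\ge0$, then
near each point there is a metric $g\in c$ such that $N$ is $\nabla^g$-parallel
and the Lee form of $D$ is tangent to $N$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume first that $\omega$ is nilpotent. The holonomy algebra preserves the line
$\R\omega$, so it lies in $\R\Id\oplus\p$. Hence $N$ extends to a parallel
distribution, and $N^\perp$ is parallel and integrable. Let $w\ne w_0(\omega)$.
Lemma \ref{leaf} applies at every point, so the Lee form is closed along the leaves
of $N^\perp$. After a local conformal change it vanishes on $N^\perp$, that is,
$\theta\in N$. For $P\in N$ we then have $(\theta\wedge X)P=-\la X,P\ra\theta\in N$.
By \eqref{weyl}, $N$ is $\nabla^g$-parallel, and we are in case (3).

From now on $\omega$ is not nilpotent, and we work at a point where $F\ne0$. Let
$f$ be a homogeneous invariant of degree $d>0$ with $f(\omega)\ne0$.
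Differentiating $f$ along \eqref{ric} gives $d\,wF(X,Y)f(\omega)=0$, so $w=0$. The
holonomy algebra thus lies in $\R\Id\oplus\h$, where $\h$ is the stabilizer of
$\omega$ in $\g$. By Hodge duality we may assume $k\le n/2$. If $k=1$, the
splitting $\R\omega\oplus\omega^\perp$ gives case (1). Let therefore $k\ge2$.

Suppose $n\ge5$. Choose $\omega_0$ as in Theorem \ref{luna}, taking the semisimple
part of $\omega$ if $k=2$. Its stabilizer $\h_0$ is reductive and contains
$\h_\C$. It is proper, since $\Lambda^kV_\C$ has no invariant vectors. Proposition
\ref{red} gives $\h_0=\so(V_1)\oplus\so(V_2)$ and $F\in V_1\wedge V_2$, say with
$n_1\le n_2$. As $\h_0$ fixes $\omega_0$, this form is a combination of volume
forms of the $V_i$, and $k=n_1$.

By Lemma \ref{curv}(i), $[F,V_1\wedge V_2]=\rho(V_1\wedge V_2)$. This space lies in
$\h_0$ and annihilates $\omega$, so it annihilates each bihomogeneous component of
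$\omega$. Since $n_2\ge3$, Lemma \ref{pure} shows that these components are
multiples of $\omega_1$ and $\omega_2$, except possibly for a component of bidegree
$(1,1)$ when $k=n_1=2$. But in that case $\omega$ commutes with its semisimple
part, a non-zero multiple of $\omega_1$. It therefore preserves $V_1$ and $V_2$,
and has no such component.

Thus $\omega$ is a combination of $\omega_1$ and $\omega_2$, and $\h_\C=\h_0$. The
splitting is invariant under the holonomy, and Remark \ref{real} puts us in case
(1).

There remains $n=4$, $k=2$. Over $\C$, write $\omega=\omega_++\omega_-$ according
to duality. The two parts are parallel and commute. Their squares are scalars, not
both zero. If both squares are non-zero, then $\omega_+\omega_-$ is a real,
parallel, trace-free symmetric endomorphism whose square is a non-zero scalar. Its
two eigenplanes define a real or complex conformal product. They are preserved by
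$\omega$, so we are in case (1). Otherwise $c$ is not Lorentzian, since there
$\omega_-=\overline{\omega_+}$. The forms $\omega_\pm$ are then real, and we are in
case (2).
\end{proof}

For definite $c$ there are no complex products and no non-zero nilpotent forms, and
we recover \cite[Theorem 5.8]{BM}. For Lorentzian $c$, the normal form in (3) is
that of \cite[Section 4]{DG}.

The following corollary extends Grabbe's classification \cite{Gr}. Its irreducible
case also follows from \cite{MS}.

\begin{cor}\label{holo}
Let $n\ne4$, and let $D$ be a non-closed Weyl structure with no non-zero parallel
totally null distribution. Then its holonomy algebra is one of
\[
\R\oplus\so(V),\qquad \R\oplus\so(V_1)\oplus\so(V_2),\qquad \R\oplus\so(n/2,\C),
\]
where $V=V_1\oplus V_2$ is a real orthogonal splitting, and the last algebra is
that of a complex conformal product.
\end{cor}

\begin{proof}
We take a base point where $F\ne0$. Every $\hol$-invariant subspace $U$ is
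non-degenerate, since $U\cap U^\perp$ is invariant and totally null. So $V$ is
completely reducible, and the algebraic hull $\h$ of the projection of $\hol_\C$ to
$\so(V_\C)$ is reductive. By Proposition \ref{red}, it equals $\so(V_\C)$ or
$\so(V_1)\oplus\so(V_2)$. Moreover $[\hol_\C,\hol_\C]=[\h,\h]$ by
\cite[Corollary 7.9]{Bo}. If $\h$ is semisimple, then $F\ne0$ gives
$\hol_\C=\C\oplus\h$, and we conclude by Remark \ref{real}.

Otherwise we may assume $n_1=2\ne n_2$. The splitting is then real, $V_1$ is
definite because it contains no null line, and $\so(V_2)\subset\hol$. Choose
$X_2\in V_2$ with $u:=FX_2\ne0$. For $X_1\in V_1$, Lemma \ref{curv}(i) gives
\[
R_{X_1,X_2}\equiv-\la X_1,u\ra\Id+X_1\wedge u\mod\so(V_2).
\]
Taking $X_1=u$ and $X_1\perp u$ shows that $\hol$ contains $\Id$ and $\so(V_1)$.
\end{proof}

\section{Examples and classification of nilpotent forms}

\begin{defi}
A form $\omega\in\Lambda^kV$ is {\em admissible} if it is the value, in some
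conformal frame, of a parallel weightless form of a non-closed Weyl structure.
\end{defi}

The stabilizer $\h$ of an admissible form satisfies $\Phi(\h)\ne0$.

\subsection{Two constructions}

We say that $\omega$ is of {\em type A} if $p\wedge\omega=0$ and $p\ip\omega=0$ for
some null vector $p\ne0$. Equivalently, $\omega=p\wedge\varphi$, where $\varphi$ is
an arbitrary form on a complement of $\R p$ in $p^\perp$.

We say that $\omega$ is of {\em type B} if it is annihilated by an algebra
\begin{equation}\label{a}
\fa=\Lambda^2N\oplus\mathrm{span}(\pi_1\wedge e_1,\dots,\pi_{n-4}\wedge e_{n-4}).
\end{equation}
Here $N$ is a totally null plane, $(e_j)$ is an orthonormal basis of a complement
$S$ of $N$ in $N^\perp$, and the $\pi_j$ are non-zero vectors of $N$. The algebra
$\fa$ is abelian. For example, $\sum_s p_s\wedge\varphi_s$ is of type B whenever
$p_s\in N$ and the $\varphi_s$ are arbitrary forms on mutually orthogonal
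non-degenerate subspaces of $S$.

\begin{prop}\label{ex}
Forms of type A or B are admissible. Forms of type A occur with every weight.
\end{prop}

\begin{proof}
For type A we use metrics of the kind considered in \cite{DG}. Let
\[
g=2\,du\,dv+(1-w)v^2du^2+\textstyle\sum_j\varepsilon_j(dz^j)^2,\qquad\theta=v\,du,
\]
with $\varepsilon_j=\pm1$. Let $\omega=du\wedge\varphi$, where $\varphi$ is a
constant form in the $dz^j$. Then $\nabla^g\omega=(1-w)\theta\otimes\omega$. Since
$\theta\wedge\omega=0$ and $\theta\ip\omega=0$, we have
$(\theta\wedge X)\cdot\omega=-\theta(X)\omega$. So \eqref{par} holds, and
$d\theta\ne0$.

For type B we modify the Riemann extension of Patterson and Walker \cite{PW}. We
describe the construction in general, for later use. Let $B$ be an $r$-manifold
with a torsion-free connection $\nabla$ and a $1$-form $\theta$. Let
$\pi_1,\dots,\pi_d$ be nowhere vanishing $1$-forms on $B$ with
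$\pi_j\wedge d\pi_j=\pi_j\wedge d\theta=0$. Then $\theta$ is closed along the
leaves of $\ker\pi_j$, so locally there are functions $u_j>0$ and $\kappa_j$ with
$du_j=u_j(\kappa_j\pi_j-\theta)$. Choose a coframe $(b^i)$, and write
$\nabla b^i=-\alpha^i_l\otimes b^l$ and $\pi_j=\pi_{ji}b^i$. Repeated indices $i,l$
are summed. On $B\times\R^r\times\R^d$, with fibre coordinates $y_i,z^j$, set
\[
\eta^j=u_j\,dz^j,\qquad f_i=dy_i+2y_i\theta-y_l\alpha^l_i,\qquad
g=2\,b^if_i+\textstyle\sum_j\varepsilon_j(\eta^j)^2 .
\]
We have
\[
d\eta^j=(\kappa_j\pi_j-\theta)\wedge\eta^j,\qquad
df_i=-2\theta\wedge f_i+\alpha^l_i\wedge f_l+\Omega_i,
\]
where $\Omega_i$ is a combination of products of two of the $b^l$. As in the
construction of the Levi-Civita connection, there are $1$-forms
$\gamma_{il}=-\gamma_{li}$ with $\Omega_i=-\gamma_{il}\wedge b^l$. Define
\begin{equation}\label{con}
\begin{split}
Db^i&=-\alpha^i_l\otimes b^l,\qquad
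D\eta^j=-\theta\otimes\eta^j-\kappa_j\,\eta^j\otimes\pi_j,\\
Df_i&=-2\theta\otimes f_i+\alpha^l_i\otimes f_l-\gamma_{il}\otimes b^l
+\textstyle\sum_j\varepsilon_j\kappa_j\pi_{ji}\,\eta^j\otimes\eta^j,
\end{split}
\end{equation}
where the first factor is the direction of differentiation. Skew-symmetrizing
these equations gives $db^i$, $d\eta^j$ and $df_i$, so $D$ is torsion-free.
Substituting them in $g$ gives $Dg=-2\theta\otimes g$.

Now take $B=\R^2$, $b^1=dx^1$, $b^2=e^{x^1x^2}dx^2$ and $\theta=-x^2dx^1$. Then
$db^i=-\theta\wedge b^i$, so $\alpha^i_l=\delta^i_l\theta$ defines a torsion-free
connection, and $d\theta=dx^1\wedge dx^2\ne0$. Take $d=n-4$, and let the $\pi_j$ be
any non-zero constant combinations of $b^1,b^2$. By \eqref{con}, the operator
$D_X+\theta(X)$ acts on the coframe $(b,f,\eta)$ through the algebra spanned by
$b^1\wedge b^2$ and the $\pi_j\wedge\eta^j$. Every algebra \eqref{a} arises in this
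way. A $k$-form with constant coefficients annihilated by it satisfies
$D\omega=-k\theta\otimes\omega$.
\end{proof}

\begin{rem}\label{dec}
For $n=4$, the algebra $\fa=\Lambda^2N$ annihilates itself and all $2$-forms of the
opposite duality. So case (2) of Theorem \ref{main} occurs with both signs of $J^2$
and with $\xi\ne0$. Note also that every form of type A or B has zero wedge product
with some non-zero decomposable $2$-form. For type B, apply Lemma \ref{curv}(ii) to
the above example.
\end{rem}

\subsection{Small index or small degree}

\begin{thm}\label{nil}
Let $\omega\in\Lambda^kV$ be non-zero and nilpotent, $1\le k\le n-1$. Assume that
$\nu\le2$ or $\min(k,n-k)\le2$. Then $\omega$ is admissible if and only if it is of
type A or B. This always holds when $\nu=1$ or $k=1$. When $k=2$, it holds if and
only if the endomorphism $\omega$ has rank at most $4$ and cube zero.
\end{thm}

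\begin{proof}
Sufficiency is Proposition \ref{ex}. If $k=1$, then $\omega$ is a null vector, which
is of type A. If the space $N$ of Section 4 is a line, as it is for $\nu=1$, then
Theorem \ref{kempf}(i) shows that $\omega$ is of type A. The Hodge operator
preserves nilpotency, admissibility and both types. It thus remains to treat $k=2$,
and $\nu=\dim N=2$. Let $\h$ be the stabilizer of $\omega$, let $\m=\h^\perp$, and
let $\Phi=\Phi(\h)$.

\medskip
\noindent{\em Degree two.} Write $J=\omega$. The space $V$ is an orthogonal sum of
$J$-invariant subspaces, each consisting of one Jordan block of odd size or of two
blocks of the same even size \cite[Chapters 5 and 9]{CM}.

If $J$ has rank $2$, its image is a degenerate plane, so $J$ is of type A. Suppose
that $J$ has rank $4$ and $J^3=0$. Then $J=p'\wedge v'+p''\wedge v''$, where the two
terms are of type A and are supported on orthogonal non-degenerate subspaces. Such
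a $J$ belongs to an algebra \eqref{a} with $N=\mathrm{span}(p',p'')$. As this
algebra is abelian, $J$ is of type B.

Conversely, let $J$ be admissible. Wedge product with a $2$-form of rank at least
$6$ is injective on $2$-forms, so $J$ has rank at most $4$ by Lemma \ref{curv}(ii).
Suppose $J^3\ne0$. Then $J$ has a single non-trivial block, of size $5$, on a
non-degenerate subspace $U$. The equation $F\wedge J=0$ forces
$F\in\Lambda^2(\mathrm{Im}\,J)$, so $\Phi\subset\so(U)$. Since $\Phi$ is stable
under the nilpotent operator $\ad_J$, it contains some $F\ne0$ commuting with $J$.
Thus $F=\lambda J+\mu J^3$.

Here $\h=\ker\ad_J$ and $\m=\mathrm{Im}\,\ad_J$, so Lemma \ref{curv}(i) gives
$\ad_J\ad_F\ad_J=0$. But in a basis of $U$ with $Ju_i=u_{i+1}$ and $Ju_5=0$,
\[
\ad_J\ad_F\ad_J(u_1\wedge u_2)=\lambda(2u_2\wedge u_4+u_1\wedge u_5)
+\mu\,u_5\wedge u_3\ne0 .
\]
This contradiction shows that $J^3=0$.

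\medskip
\noindent{\em Index two.} Let $\omega$ be admissible, with $\nu=\dim N=2$. Let
$p_1,p_2\in N$ be eigenvectors of $E$ with eigenvalues $a\ge b>0$, and let
$q_1,q_2$ be the dual eigenvectors. The space $S=\ker E$ is positive definite.
Giving degrees $1,0,-1$ to $N$, $S$, $\mathrm{span}(q_1,q_2)$ defines a grading
$\g=\g_{-2}\oplus\dots\oplus\g_2$ with
\[
\g_0=\gl(N)\oplus\so(S),\qquad\g_1=N\wedge S,\qquad\g_2=\Lambda^2N .
\]
The bracket makes $\g_1\cong S\oplus S$ a symplectic space:
\[
[p_1\wedge X+p_2\wedge Y,\;p_1\wedge X'+p_2\wedge Y']
=(\la X,Y'\ra-\la Y,X'\ra)\,p_1\wedge p_2 .
\]
By Theorem \ref{kempf}(ii) and \eqref{char}, $\h\subset\p\cap E^\perp$. Hence
\[
\h\subset\g_{\ge0},\qquad \m\supset\R E\oplus\n\supset\g_{\ge1}.
\]

The diagonal matrices of $\gl(N)$ act on forms with bidegrees
$(i,j)\in\{-1,0,1\}^2$, and $E$ acts by $ia+jb$. So $\omega$ only has components of
bidegrees $(1,1)$, $(1,0)$, $(0,1)$ and, if $a>b$, $(1,-1)$. All of them are
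annihilated by $\g_2$, which has bidegree $(1,1)$. Thus $\g_2\subset\h$.

It suffices to show that $\h_1:=\h\cap\g_1$ contains a Lagrangian subspace
$\mathcal L$. Indeed, the spaces $\{X\in S\mid p\wedge X\in\mathcal L\}$ attached to
distinct lines $\R p\subset N$ are mutually orthogonal, so one of them is zero. For
a suitable basis $p,p'$ of $N$ we then have
$\mathcal L=\{p'\wedge X+p\wedge TX\mid X\in S\}$ with $T$ symmetric. Diagonalizing
$T$ shows that $\g_2\oplus\mathcal L$ is an algebra \eqref{a}.

Every $F\in\Phi$ is orthogonal to $[\m,\m]\supset[E,\n]=\n$, so it lies in $\p$. By
Lemma \ref{leaf} it has no component in $\so(S)$. Thus $F=F_0+F_1+F_2$ with
$F_0\in\gl(N)$, $F_1\in\g_1$ and $F_2\in\g_2$. We distinguish three cases.

\smallskip
{\em Case 1: some $F\in\Phi$ has $F_0\ne0$.} From $[F,\g_1]\subset\h$ we get
$F_0(N)\wedge S\subset\h_1$. So $\h_1$ contains a Lagrangian subspace $p\wedge S$.

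\smallskip
{\em Case 2: $\Phi=\g_2$.} Since $\g_2\subset\h$, we have $\m\subset\g_{\ge-1}$. Let
$\m_{-1}$ be the projection of $\m$ to $\g_{-1}$. The relation $\g_2\perp[\m,\m]$
says that $\m_{-1}$ is isotropic for the bracket of $\g_{-1}$. Moreover
$\h\cap\g_{\ge1}=(\m+\g_{\ge0})^\perp$, so $\h_1$ is the annihilator of $\m_{-1}$ in
$\g_1$. Under the identifications $\g_{\pm1}\cong S\oplus S$, both brackets give the
standard symplectic form, and the pairing is the standard scalar product. Hence
$\h_1$ is coisotropic, and contains a Lagrangian subspace.

\smallskip
{\em Case 3: $\Phi\subset\g_{\ge1}$, and its projection $\Phi_1$ to $\g_1$ is
non-zero.} Since $E\in\m$, we have $[E,\Phi_1]\subset\h_1$. We claim that
$\Phi_1\subset\h_1$. This is clear if $a=b$, so let $a>b$.

The component $p_1\wedge q_2\wedge\delta$ of $\omega$ of bidegree $(1,-1)$, where
$\delta\in\Lambda S$, is then non-zero. Otherwise $\omega'$ would have a single
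bidegree, since $a+b>a>b$. The element $\mathrm{diag}(b,-a)\in\fl\cap E^\perp$ would
act on it by a non-zero scalar, against Theorem \ref{kempf}(iii).

Let $A=p_1\wedge X+p_2\wedge Y\in\h_1$. The component of bidegree $(1,0)$ of
$A\cdot\omega=0$ reads
\[
Y\wedge p_1\wedge\delta+p_2\wedge p_1\wedge q_2\wedge(Y\ip\delta)=0 .
\]
So $Y\wedge\delta=0$ and $Y\ip\delta=0$, whence $Y=0$. Thus $\h_1$ lies in the
eigenspace $p_1\wedge S$ of $\ad_E$. As $\ad_E$ is invertible on $\g_1$, the claim
follows.

Let $\h_0$ be the projection of $\h$ to $\g_0$, and let $\m_0\subset\m$ be its
orthogonal in $\g_0$. Fix $0\ne F_1\in\Phi_1$. We have $[\m_0,F_1]\subset\h_1$ by
Lemma \ref{curv}(i), and $[\h_0,F_1]\subset\Phi_1\subset\h_1$. Therefore
\[
[\mathfrak q,F_1]\subset\h_1,\qquad
\mathfrak q:=\h_0+\m_0=(\h_0\cap\m_0)^\perp\cap\g_0 .
\]
The space $\h_0\cap\m_0$ is the kernel of the trace form on the algebraic Lie
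algebra $\h_0$, so it consists of nilpotent endomorphisms. As $S$ is definite, it is
a space of nilpotent elements of $\gl(N)$, and its dimension is at most $1$. Hence
$\mathfrak q$ contains $\so(S)$ and has codimension at most $1$ in $\g_0$.

If $F_1=p\wedge X$ is decomposable, then $\h_1$ contains
$\R F_1+[\so(S),F_1]=p\wedge S$. Otherwise $F_1=p_1\wedge X+p_2\wedge Y$ with $X,Y$
independent, and $[\g_0,F_1]=\g_1$. Then $\h_1$ has codimension at most $1$ in
$\g_1$, so it is coisotropic. In both situations $\h_1$ contains a Lagrangian
subspace.
\end{proof}

\subsection{Higher index}

Let $\nabla$ be a torsion-free connection on an $r$-manifold $B$. Let
$\varphi\ne0$ be a recurrent $k$-form, so that
$\nabla\varphi=-k\theta\otimes\varphi$, and assume $d\theta\ne0$. By \eqref{con}
with $d=0$, the pull-back of $\varphi$ is a parallel weightless form of a non-closed
Weyl structure of signature $(r,r)$. It is nilpotent, since the $b^i$ span a totally
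null space. We use this to show that the hypothesis of Theorem \ref{nil} cannot be
dropped.

\begin{prop}
In signature $(9,9)$ there is an admissible nilpotent $3$-form which is neither of
type A nor of type B.
\end{prop}

\begin{proof}
Let $\sigma=d\beta$ be a constant symplectic form on $\R^4$. The space
$W=\{\tau\in\Lambda^2\R^4\mid\tau\wedge\sigma=0\}$ has dimension $5$. The quadratic
form $\tau\wedge\tau$ is non-degenerate and indefinite on it, so $W$ has a basis of
decomposable forms $\tau_i=s_i\wedge t_i$. For each $i$ we can write
$\sigma=s_i\wedge s_i'+t_i\wedge t_i'$ with constant $1$-forms $s'_i,t'_i$.

On $B=\R^4\times\R^5$ put $\zeta^i=dz^i+z^i\beta$. Define $\nabla$ by declaring the
constant $1$-forms of $\R^4$ parallel and setting (with no summation)
\[
\nabla\zeta^i=-\beta\otimes\zeta^i-z^i(s_i'\otimes s_i+t_i'\otimes t_i).
\]
It is torsion-free, since $d\zeta^i=-\beta\wedge\zeta^i+z^i\sigma$. The form
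$\varphi=\sum_i\zeta^i\wedge\tau_i$ satisfies $\nabla\varphi=-\beta\otimes\varphi$,
so its pull-back is admissible and nilpotent.

If the pull-back were of type A or B, then by Remark \ref{dec} the form $\varphi$
would vanish on a subspace $K\subset T_0B$ of codimension $2$. Let $K'$ be the
projection of $K$ to $\R^4$. The space $K\cap\R^5$ has dimension $7-\dim K'$, and
for each $z$ in it the form $\sum z^i\tau_i$ vanishes on $K'$. If $\dim K'=4$ or
$3$, the $2$-forms vanishing on $K'$ form a space of dimension $0$ or $3$
respectively, which is too small. If $\dim K'=2$, all of $W$ vanishes on
$K'=\ker s\cap\ker t$, for two $1$-forms $s,t$. Then $s\wedge t\wedge W=0$, so
$s\wedge t$ is a non-zero multiple of $\sigma$. This is impossible, as $\sigma$ has
rank $4$.
\end{proof}

\end{document}
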